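\documentclass[11pt]{article}
\usepackage{geometry, enumerate, amsthm, amsmath, amssymb}

\title{Unit-central rings of stable range one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Ques}[equation]{Question}

\begin{document}

\maketitle

\begin{abstract}
A ring is unit-central if each of its units lies in its center. In 2010, Khurana, Marks, and Srivastava proved that unit-central exchange rings are commutative, and they raised the question of whether stable range one is enough for the same conclusion. We show that it is not: over every field there is a noncommutative unit-central algebra of stable range one. In the positive direction, we prove that a unit-central ring of stable range one is commutative as soon as its commutator ideal is finitely generated, and we determine exactly which polynomial identities hold in all unit-central rings of stable range one. As an application, we obtain algebras of stable range one, over every field, whose unit group is abelian and yet does not embed in $K_1$ under the natural map.
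\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the extent to which the units of a ring control its commutativity. Rings are assumed to be associative and to have an identity. We write $R^\times$, $Z(R)$, and $J(R)$ for the unit group, the center, and the Jacobson radical of a ring $R$. The \textit{commutator ideal} $C(R)$ is the ideal generated by all $[a,b]=ab-ba$. We call $R$ \textit{unit-central} if $R^\times \subseteq Z(R)$. Free algebras over a field are unit-central, so this condition can force commutativity only when $R$ has a reasonable supply of units. The standard hypothesis of this kind is due to Bass \cite{Bass}: the ring $R$ has \textit{stable range one} if, whenever $aR+bR=R$, there is some $y \in R$ with $a+by \in R^\times$. We refer to \cite{Vaserstein} for the basic theory.

Several commutativity theorems are known for rings with many units. Nicholson \cite{Nicholson} described the semiperfect rings whose unit group is abelian, and Nicholson and Springer \cite{NS} gave commutativity criteria for rings whose unit group is abelian or solvable. Khurana, Marks, and Srivastava \cite{KMS} treated the rings $R$ for which $R/J(R)$ is an exchange ring. They proved that such a ring is commutative if it is unit-central, and also if $R^\times$ is abelian and $R$ has no factor ring with two elements.

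The idempotents of a unit-central ring are central, and an exchange ring with central idempotents has stable range one \cite{Yu}. This leads to the following question, which goes back to \cite{KMS}:
\begin{quote}
\textit{Is every unit-central ring of stable range one commutative?}
\end{quote}
To our knowledge, the question has remained open. Our main result answers it in the negative, over every field.

\begin{Thm}\label{thm:main}
Let $k$ be a field or the ring $\Z$. There exists a noncommutative $k$-algebra $R_k$ that has stable range one and is unit-central. Moreover, $J(R_k)^2=0$, the ring $R_k/J(R_k)$ is a commutative principal ideal domain, every one-sided ideal of $R_k$ is two-sided, and every finitely generated one-sided ideal of $R_k$ is principal.
\end{Thm}

The algebra $R_k$ is close to being commutative, and its commutator ideal is not finitely generated. Neither feature can be avoided.

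\begin{Thm}\label{thm:structure}
Let $R$ be a unit-central ring of stable range one, and let $C=C(R)$.
\begin{enumerate}[(1)]
\item $C \subseteq J(R) \subseteq Z(R)$ and $J(R)C=0$. In particular, $C^2=0$, so $R$ is commutative if it is semiprime.
\item $C=\m C$ for every maximal ideal $\m$ of $R$.
\item If $C$ is finitely generated as an ideal, then $R$ is commutative. This applies when $R$ is left or right Noetherian, and when $R$ is finitely generated as an algebra over its center.
\end{enumerate}
\end{Thm}

Part (1) is elementary and in the spirit of \cite{KMS}, and we claim no novelty for it. It shows that $R$ satisfies the polynomial identity $[[X_1,X_2]X_3,X_4]=0$. We prove that there are no further identities, which measures precisely how far the question is from having a positive answer.

\begin{Thm}\label{thm:identities}
Let $k$ be a field or the ring $\Z$, and let $f$ be an element of the free algebra $k\langle X_1,X_2,\ldots\rangle$. The following are equivalent.
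\begin{enumerate}[(i)]
\item $f$ vanishes on every unit-central $k$-algebra of stable range one.
\item $f$ vanishes on $R_k$.
\item $f$ lies in the ideal generated by all $[[f_1,f_2]f_3,f_4]$ with $f_1,\ldots,f_4 \in k\langle X_1,X_2,\ldots\rangle$.
\end{enumerate}
\end{Thm}

The question also has a $K$-theoretic meaning. For a ring of stable range one, the natural map $R^\times \to K_1(R)$ is surjective \cite{Bass}, and generators for its kernel were found by Menal and Moncasi \cite{MM}. Under a stronger hypothesis on the supply of units, Goodearl and Menal \cite{GM} showed that the kernel is the commutator subgroup of $R^\times$.

\begin{Thm}\label{thm:K1}
A unit-central ring $R$ of stable range one is commutative if and only if the natural map $R^\times \to K_1(R)$ is injective.
\end{Thm}

Thus, stable range one does not suffice for the conclusion of Goodearl and Menal, even for algebras over the complex numbers.

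Section \ref{sec:prelim} fixes notation and records the lemmas that we need on radicals and square-zero extensions. In Section \ref{sec:construction}, we build a principal ideal domain of stable range one whose units all lie in a small subfield of its fraction field, and we deduce Theorem \ref{thm:main}. Theorems \ref{thm:structure} and \ref{thm:identities} are proved in Section \ref{sec:structure}, and Theorem \ref{thm:K1} is proved in Section \ref{sec:K1}. Section \ref{sec:examples} contains examples that mark the limits of these results, along with two questions.

\section{Preliminaries}\label{sec:prelim}

Ideals are two-sided unless we say otherwise. We will usually apply the stable range condition in the following form. For any $a,x \in R$ we have $aR+(1-ax)R=R$. Hence, if $R$ has stable range one, then
\begin{equation}\label{eq:sr}
\text{for all } a,x \in R \text{ there exists } y \in R \text{ such that } a+(1-ax)y \in R^\times.
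\end{equation}

The first two lemmas are standard.

\begin{Lem}\label{lem:lift}
Let $N$ be an ideal of $R$ contained in $J(R)$.
\begin{enumerate}[(1)]
\item An element of $R$ is a unit if and only if its image in $R/N$ is a unit.
\item $R$ has stable range one if and only if $R/N$ does.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) holds because $1+N \subseteq R^\times$. For the same reason, $aR+bR=R$ if and only if $aR+bR+N=R$. Together with (1), this gives (2).
\end{proof}

\begin{Lem}\label{lem:central}
Let $R$ be a ring.
\begin{enumerate}[(1)]
\item If $I$ is an ideal of $R$ contained in $Z(R)$, then $I\,C(R)=0$.
\item If $R$ is unit-central, then $J(R) \subseteq Z(R)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Let $c \in I$ and $a,b \in R$. Both $c$ and $ca$ are central, so $c[a,b]=[ca,b]=0$. Since $c$ is central, it annihilates the ideal generated by these commutators.

(2) If $c \in J(R)$, then $1+c$ is a unit, and hence is central.
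\end{proof}

Let $S$ be a commutative ring and $M$ an $S$-module. A \textit{biderivation} is a map $\beta: S \times S \to M$ that is a derivation in each variable when the other is held fixed. Given such a map, let $S \oplus_\beta M$ be the additive group $S \oplus M$ with the multiplication
\[
(a,m)(b,n)=(ab,\; an+bm+\beta(a,b)).
\]
This is a special case of Hochschild's construction of an extension from a $2$-cocycle \cite{Hochschild}.

\begin{Lem}\label{lem:twist}
With the notation above, let $R=S \oplus_\beta M$ and $N=0 \oplus M$.
\begin{enumerate}[(1)]
\item $R$ is a ring with identity $(1,0)$, and
\begin{equation}\label{eq:bracket}
[(a,m),(b,n)]=(0,\;\beta(a,b)-\beta(b,a)).
\end{equation}
\item $N$ is a central ideal with $N^2=0$ and $R/N \cong S$.
\item If $S$ has stable range one, then so does $R$.
\item If $\beta(u,a)=\beta(a,u)=0$ for all $u \in S^\times$ and $a \in S$, then $R$ is unit-central.
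\end{enumerate}
\end{Lem}
\begin{proof}
The multiplication is biadditive, and $(1,0)$ is an identity because derivations vanish at $1$. Associativity amounts to the equation
\[
c\beta(a,b)+\beta(ab,c)=a\beta(b,c)+\beta(a,bc),
\]
and both sides are equal to $a\beta(b,c)+b\beta(a,c)+c\beta(a,b)$. Equation \eqref{eq:bracket} and part (2) follow at once from the definition.

Since $N^2=0$, we have $N \subseteq J(R)$, and Lemma \ref{lem:lift} gives (3). The same lemma shows that the units of $R$ are the pairs $(u,m)$ with $u \in S^\times$. Under the hypothesis of (4), these are central by \eqref{eq:bracket}.
\end{proof}

\section{A noncommutative example}\label{sec:construction}

By Lemma \ref{lem:twist}, it is enough to find a commutative ring of stable range one that carries a nonsymmetric biderivation vanishing on units. We will find a domain of stable range one whose units lie in a field $K$, and whose fraction field is a rational function field over $K$. Partial derivatives will then supply the biderivation.

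Inverting primitive polynomials is a classical way of adding units to a domain; it underlies the Nagata ring and the Kronecker function ring (see \cite{Gilmer}). Those rings have too many units for our purpose. We will instead invert just one linear polynomial for each new variable, so that the new units are algebraically independent.

Let $D$ be a unique factorization domain (UFD). Two elements of $D$ are \textit{coprime} if no prime element divides both. For each coprime pair $(a,b)$ with $b \neq 0$, take a new indeterminate $Y_{a,b}$, and put
\[
t_{a,b}=a+bY_{a,b}.
\]
Let $D[\mathbf{Y}]$ be the polynomial ring in all of the $Y_{a,b}$, and let $D'$ be the ring obtained from $D[\mathbf{Y}]$ by inverting all of the $t_{a,b}$.

\begin{Lem}\label{lem:step}
Let $D$ be a UFD with fraction field $Q$.
\begin{enumerate}[(1)]
\item $D'$ is a UFD, and every prime element of $D$ is a prime element of $D'$.
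\item The unit group of $D'$ is generated by $D^\times$ and the elements $t_{a,b}$.
\item The $t_{a,b}$ are algebraically independent over $Q$, and they generate the fraction field of $D'$ over $Q$.
\end{enumerate}
\end{Lem}
\begin{proof}
By Gauss's Lemma, $D[\mathbf{Y}]$ is a UFD with unit group $D^\times$, and the primes of $D$ remain prime in it. Each $t_{a,b}$ has degree one and coprime coefficients, so it is also prime. No $t_{a,b}$ is associate to an element of $D$, since $b \neq 0$.

When a set of primes is inverted in a UFD, the result is a UFD. Its unit group is generated by the old units and the inverted primes, and every prime that is not associate to an inverted one remains prime. This proves (1) and (2).

Finally, $Y_{a,b}=(t_{a,b}-a)/b$. The substitution $Y_{a,b} \mapsto t_{a,b}$ is therefore an automorphism of the $Q$-algebra $Q[\mathbf{Y}]$, and (3) follows.
\end{proof}

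\begin{Prop}\label{prop:PID}
Let $k$ be a field or the ring $\Z$. There exist a field $K \supseteq k$, a rational function field $F=K(x_1,x_2,\ldots)$, and a subring $S$ of $F$ with the following properties.
\begin{enumerate}[(i)]
\item $S$ contains $k[x_1,x_2,\ldots]$ and has fraction field $F$.
\item $S^\times \subseteq K$.
\item $S$ has stable range one.
\item $S$ is a principal ideal domain, and $J(S)=0$.
\end{enumerate}
\end{Prop}
\begin{proof}
Let $D_0=k[x_1,x_2,\ldots]$ be a polynomial ring, put $D_{n+1}=D_n'$ for $n \geq 0$, and let $S=\bigcup_n D_n$. Let $T$ be the set of all elements $t_{a,b}$ introduced at the various stages. Write $k_0$ for the fraction field of $k$, and put $K=k_0(T)$.

By Lemma \ref{lem:step}(3) and induction, $T$ is algebraically independent over $k_0(x_1,x_2,\ldots)$ and generates the fraction field of $S$ over that field. Hence, $T \cup \{x_1,x_2,\ldots\}$ is algebraically independent over $k_0$. It follows that the $x_i$ are algebraically independent over $K$, and that the fraction field of $S$ is $F=K(x_1,x_2,\ldots)$. This proves (i).

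A unit of $S$ and its inverse both lie in some $D_n$. By Lemma \ref{lem:step}(2), the group $S^\times$ is therefore generated by $k^\times$ and $T$. This proves (ii).

By Lemma \ref{lem:step}(1), a prime element of $D_n$ is prime in $D_m$ for all $m \geq n$, and hence is prime in $S$. So every nonzero element of $S$ is a unit times a product of primes, which means that $S$ is a UFD. It also follows that two elements that are coprime in $S$ are coprime in any $D_n$ containing them. By construction, then,
\begin{equation}\label{eq:coprime}
\text{if } a,b \in S \text{ are coprime and } b \neq 0, \text{ then } a+by \in S^\times \text{ for some } y \in S.
\end{equation}
Suppose that $aS+bS=S$. If $b=0$, then $a$ is a unit. If $b \neq 0$, then \eqref{eq:coprime} applies. This proves (iii).

For (iv), let $I$ be a nonzero ideal of $S$. Choose a nonzero $b \in I$ with as few prime factors as possible, counted with multiplicity. Given $a \in I$, let $d$ be a greatest common divisor of $a$ and $b$. Applying \eqref{eq:coprime} to $a/d$ and $b/d$, we find $y \in S$ and $u \in S^\times$ with $a+by=du$. Thus $d \in I$. By the choice of $b$, the divisor $d$ is associate to $b$, and so $a \in bS$. Hence, $I=bS$.

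Lastly, suppose that $c \in J(S)$ is nonzero. Then $1+c$ and $1+cx_1$ are units, so both $c$ and $cx_1$ lie in $K$ by (ii). This gives $x_1 \in K$, a contradiction.
\end{proof}

For the rest of the paper, $K$ and $F$ denote the fields of Proposition \ref{prop:PID}, and $\partial_i$ denotes the $K$-linear derivation $\partial/\partial x_i$ of $F$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $S$ be as in Proposition \ref{prop:PID}, and regard $F$ as an $S$-module. Define a biderivation $\beta: S \times S \to F$ by $\beta(a,b)=\partial_1(a)\partial_2(b)$, and let
\[
R_k=S \oplus_\beta F.
\]
This is a $k$-algebra, since $\beta$ is $k$-bilinear. Concretely, $R_k$ is the ring of matrices
\[
\begin{pmatrix} a & \partial_1(a) & f\\ 0 & a & \partial_2(a)\\ 0 & 0 & a \end{pmatrix}, \qquad a \in S,\ f \in F.
\]

By Proposition \ref{prop:PID}(iii) and Lemma \ref{lem:twist}(3), $R_k$ has stable range one. Every unit of $S$ lies in $K$ and so is killed by $\partial_1$ and $\partial_2$. Hence, $R_k$ is unit-central by Lemma \ref{lem:twist}(4). However, \eqref{eq:bracket} gives
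\[
[(x_1,0),(x_2,0)]=(0,1),
\]
so $R_k$ is not commutative.

We turn to the remaining assertions. Let $\pi: R_k \to S$ be the projection, and let $N=0 \oplus F$ be its kernel. Since $N^2=0$ and $J(S)=0$, we have $J(R_k)=N$. Thus, $R_k/J(R_k) \cong S$ is a principal ideal domain.

Let $r=(a,f) \in R_k$. If $a \neq 0$, then $rN=Nr=0 \oplus aF=N$, and therefore $rR_k=R_kr=\pi^{-1}(aS)$. If $a=0$, then $rR_k=R_kr=0 \oplus fS$. So every principal one-sided ideal is two-sided, and the same follows for every one-sided ideal.

Finally, let $I$ be a finitely generated one-sided ideal. If $I \not\subseteq N$, then $I \supseteq N$ by the previous paragraph. In this case $\pi(I)=dS$ for some $d \neq 0$, and $I=\pi^{-1}(dS)$ is generated on either side by $(d,0)$. If $I \subseteq N$, then $I$ corresponds to a finitely generated $S$-submodule of $F$. Such a submodule is cyclic, because $S$ is a principal ideal domain with fraction field $F$.
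\end{proof}

\section{The commutator ideal}\label{sec:structure}

We now consider an arbitrary unit-central ring of stable range one. The idea behind Theorem \ref{thm:structure} is that \eqref{eq:sr} allows us to replace an element $a$ by a central unit whenever $1-ax$ can be neglected.

\begin{proof}[Proof of Theorem \ref{thm:structure}]
(1) Let $V$ be a simple right $R$-module, and fix $v \in V$. We claim that for each $a \in R$ there exists $z_a \in Z(R)$ with $va=vz_a$. If $va=0$, take $z_a=0$. Otherwise, $vaR=V$, so $vax=v$ for some $x \in R$. By \eqref{eq:sr}, there is a unit $z_a=a+(1-ax)y$. This unit is central, and $vz_a=va$ because $v(1-ax)=0$. The claim is proved.

Now, for all $a,b \in R$,
\[
vab=vz_ab=vbz_a=vz_bz_a,
\]
and in the same way $vba=vz_az_b$. Hence, $v[a,b]=0$. Every commutator therefore annihilates every simple right module, and so $C \subseteq J(R)$. The rest of (1) follows from Lemma \ref{lem:central}.

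(2) A maximal ideal $\m$ contains $J(R)$, so $R/\m$ is a field by (1). Let $a \in R \setminus \m$. By Lemma \ref{lem:lift}(1), the image of $a$ in $R/\m^2$ is a unit. Choose $x \in R$ with $1-ax \in \m^2$. By \eqref{eq:sr}, $a$ is congruent modulo $\m^2$ to a unit, so $a \in Z(R)+\m^2$. If instead $a \in \m$, we may apply this to $1+a$. We conclude that
\[
R=Z(R)+\m^2.
\]
For $m,m' \in \m$ and $b \in R$, we have
\[
[mm',b]=m[m',b]+[m,b]m' \in \m C,
\]
since $C$ is central. Thus, the ideal $\m C$ contains every commutator, and $C=\m C$.

(3) By (1), $C$ is a module over the commutative ring $R/J(R)$, and its submodules are the ideals of $R$ contained in $C$. If $C$ is nonzero and finitely generated, then it has a simple quotient module. That quotient is annihilated by a maximal ideal, which contradicts (2). So $C=0$.

If $R$ is left or right Noetherian, then every ideal is finitely generated. If $R$ is generated over $Z(R)$ by $r_1,\ldots,r_n$, then $C$ is generated by the finitely many commutators $[r_i,r_j]$.
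\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identities}]
Theorem \ref{thm:structure}(1) shows that (iii) implies (i), and Theorem \ref{thm:main} shows that (i) implies (ii). Assume (ii), and let $I$ be the ideal described in (iii).

We first find a normal form for $f$ in the algebra $A=k\langle X_1,X_2,\ldots\rangle/I$. Taking $f_3=1$ shows that commutators are central in $A$. Hence, $C(A)$ is spanned by the images of the elements $[f_1,f_2]f_3$, and these are central as well. By Lemma \ref{lem:central}(1), $C(A)^2=0$.

Call a polynomial \textit{ordered} if it is a $k$-linear combination of monomials $X_1^{e_1}X_2^{e_2}\cdots X_n^{e_n}$. Every element of $A$ is congruent modulo $C(A)$ to an ordered polynomial, and $C(A)$ is generated by the central elements $[X_i,X_j]$ with $i<j$. Since $C(A)^2=0$, we may write
\begin{equation}\label{eq:normal}
f \equiv g+\sum_{i<j} g_{ij}[X_i,X_j] \pmod I,
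\end{equation}
where $g$ and the $g_{ij}$ are ordered and the sum is finite. Both $f$ and the elements of $I$ vanish on $R_k$, so the right side of \eqref{eq:normal} does too.

Substitute $(x_\ell,0)$ for each $X_\ell$ and compare first coordinates. This gives $g(x_1,x_2,\ldots)=0$. As $g$ is ordered and the $x_\ell$ are algebraically independent, $g=0$.

Now fix $i<j$, and choose a permutation $\sigma$ of the positive integers with $\sigma(i)=1$ and $\sigma(j)=2$. Substitute $(x_{\sigma(\ell)},0)$ for each $X_\ell$. By \eqref{eq:bracket}, $[X_i,X_j]$ takes the value $(0,1)$, while every other commutator in \eqref{eq:normal} takes the value $0$. Hence, $g_{ij}(x_{\sigma(1)},x_{\sigma(2)},\ldots)=0$, and so $g_{ij}=0$. Therefore, $f \in I$.
\end{proof}

The use of derivations in Section \ref{sec:construction} is forced, as the next result shows. For a commutative ring $B$, let $B_0$ be the subring generated by $B^\times$, and let $\Omega_{B/B_0}$ be the module of K\"ahler differentials.

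\begin{Prop}\label{prop:kahler}
Let $B$ be a commutative ring of stable range one with $J(B)=0$, and put $\Omega=\Omega_{B/B_0}$.
\begin{enumerate}[(1)]
\item If $R$ is a unit-central ring with $R/J(R)=B$, then the $B$-module $C(R)$ is a quotient of $\bigwedge^2_B \Omega$.
\item If $2 \in B^\times$, then every quotient of $\bigwedge^2_B \Omega$ arises in this way.
\end{enumerate}
\end{Prop}
\begin{proof}
(1) By Lemma \ref{lem:lift}, $R$ has stable range one, so Theorem \ref{thm:structure}(1) applies. Since $J(R)$ is central and annihilates $C(R)$, the commutator induces an alternating biderivation $B \times B \to C(R)$. The units of $B$ lift to units of $R$, which are central. The biderivation therefore vanishes when either argument lies in $B_0$. Applying the universal property of $\Omega$ in each variable, we obtain a $B$-bilinear map $\Omega \times \Omega \to C(R)$. This map is alternating, because it is alternating and skew-symmetric on the generators $da$. Its image generates $C(R)$, and (1) follows.

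(2) Let $M$ be a quotient of $\bigwedge^2_B \Omega$, and let $\beta(a,b)$ be the image of $da \wedge db$ in $M$. By Lemma \ref{lem:twist}, the ring $R=B \oplus_\beta M$ is unit-central, and $J(R)=0 \oplus M$ because $J(B)=0$. By \eqref{eq:bracket}, the commutators of $R$ are the elements $(0,2\beta(a,b))$. These generate $0 \oplus M$.
\end{proof}

\section{The natural map to $K_1$}\label{sec:K1}

For $r \in R$, let $e_{12}(r)$ and $e_{21}(r)$ be the upper and lower elementary $2 \times 2$ matrices with off-diagonal entry $r$. The following lemma is known; elements of this form are the generators used by Menal and Moncasi \cite{MM}. We include the short proof.

\begin{Lem}\label{lem:reverse}
Let $R$ be any ring, let $a,x,y \in R$, and put
\[
\lambda=a+(1-ax)y, \qquad \mu=a+y(1-xa).
\]
Then $\lambda(1-xa)=(1-ax)\mu$. If $\lambda$ is a unit, then so is $\mu$, and $\lambda$ and $\mu$ have the same image in $K_1(R)$.
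\end{Lem}
\begin{proof}
Both $\lambda(1-xa)$ and $(1-ax)\mu$ are equal to $a-axa+(1-ax)y(1-xa)$. Next, let $P=e_{12}(a)e_{21}(-x)e_{12}(y)$. Then
\[
P=\begin{pmatrix} 1-ax & \lambda\\ -x & 1-xy \end{pmatrix}
\qquad\text{and}\qquad
P^{-1}=\begin{pmatrix} 1-yx & -\mu\\ x & 1-xa \end{pmatrix}.
\]
Assume that $\lambda$ is a unit, and let $\nu=x+(1-xy)\lambda^{-1}(1-ax)$. Clearing the diagonal of $P$ gives
\[
W:=e_{21}\bigl(-(1-xy)\lambda^{-1}\bigr)\,P\,e_{21}\bigl(-\lambda^{-1}(1-ax)\bigr)=\begin{pmatrix} 0 & \lambda\\ -\nu & 0 \end{pmatrix}.
\]
Multiplying by a lower elementary matrix on either side does not change the $(1,2)$ entry. So the $(1,2)$ entry of $W^{-1}$ is $-\mu$. The equations $WW^{-1}=W^{-1}W=1$ now yield $\nu\mu=\mu\nu=1$. Finally,
\[
\begin{pmatrix} \lambda & 0\\ 0 & \mu^{-1} \end{pmatrix}=W\,e_{12}(-1)e_{21}(1)e_{12}(-1)
\]
is a product of elementary matrices. Hence, $\lambda\mu^{-1}$ has trivial image in $K_1(R)$.
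\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K1}]
If $R$ is commutative, then the determinant is a left inverse to the natural map. Conversely, assume that the map is injective, and let $a,x \in R$. Choose $y$ as in \eqref{eq:sr}, and define $\lambda$ and $\mu$ as in Lemma \ref{lem:reverse}. By that lemma, $\lambda=\mu$, and so $\lambda(1-xa)=(1-ax)\lambda$. Since $\lambda$ is a central unit, $xa=ax$.
\end{proof}

In any ring, the kernel of $R^\times \to K_1(R)$ contains the commutator subgroup of $R^\times$. It also contains the elements $(1+rs)(1+sr)^{-1}$ with $1+rs \in R^\times$. For the algebra $R_k$, all of these elements are trivial, although the kernel is not.

\begin{Cor}\label{cor:K1}
For every field $k$, there is a $k$-algebra $R$ of stable range one such that $R^\times$ is abelian, $rs=sr$ whenever $1+rs \in R^\times$, and the map $R^\times \to K_1(R)$ is not injective.
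\end{Cor}
\begin{proof}
Take $R=R_k$. By Theorems \ref{thm:main} and \ref{thm:K1}, only the statement about $1+rs$ needs proof. Let $r=(a,f)$ and $s=(b,g)$, and assume that $1+rs$ is a unit. Then $1+ab \in S^\times \subseteq K$, so $c:=ab$ lies in $K$. If $a=0$, then $r$ is central. Otherwise, $b=c/a$, and hence $\partial_i(b)=-ca^{-2}\partial_i(a)$ for $i=1,2$. This gives $\partial_1(a)\partial_2(b)=\partial_1(b)\partial_2(a)$, and $rs=sr$ by \eqref{eq:bracket}.
\end{proof}

\section{Further examples and questions}\label{sec:examples}

We close by testing the hypotheses of Theorem \ref{thm:structure}. The first example shows that, in part (3), finite generation over the center cannot be replaced by integrality.

\begin{Ex}
\textit{For each prime $p$, there exists a noncommutative unit-central ring of stable range one in which the $p$th power of every element is central.}
\end{Ex}
\begin{proof}
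Take $R_k$, where $k$ is a field of characteristic $p$. The first coordinate of $(a,f)^p$ is $a^p$, which is killed by $\partial_1$ and $\partial_2$. So $(a,f)^p$ is central by \eqref{eq:bracket}.
\end{proof}

If the units are only assumed to commute with one another, then commutators need not be central, however large the ground field is.

\begin{Ex}
\textit{For every field $k$, there exists a $k$-algebra of stable range one whose unit group is abelian and which is not Lie nilpotent.}
\end{Ex}
\begin{proof}
Let $S$ be as in Proposition \ref{prop:PID}. Let $\tau$ be the $K$-automorphism of $F$ that sends $x_1$ to $x_1+1$ and fixes the other $x_i$. Put
\[
R=\left\{ \begin{pmatrix} a & f\\ 0 & \tau(a) \end{pmatrix} : a \in S,\ f \in F \right\}.
\]
The matrices with $a=0$ form an ideal of square zero with quotient $S$. By Lemma \ref{lem:lift}, $R$ has stable range one, and its units are the matrices with $a \in S^\times$. For such $a$ we have $\tau(a)=a$, so the units commute with one another. On the other hand, the elements
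\[
e=\begin{pmatrix} 0 & 1\\ 0 & 0 \end{pmatrix} \qquad\text{and}\qquad r=\begin{pmatrix} x_1 & 0\\ 0 & x_1+1 \end{pmatrix}
\]
satisfy $[e,r]=e$. Hence, $R$ is not Lie nilpotent.
\end{proof}

Nor can stable range one be relaxed to stable range two. The first Weyl algebra over the complex numbers has stable range two by a theorem of Stafford \cite{Stafford}. Its units are the nonzero scalars, and it is simple and noncommutative.

Two questions are left open by our work.

\begin{Ques}
Let $R$ be a noncommutative unit-central ring of stable range one. Must the abelian group $(R/J(R))^\times$ have infinite torsion-free rank?
\end{Ques}

This holds for $R_k$, because the set $T$ in the proof of Proposition \ref{prop:PID} is infinite and algebraically independent. That independence is what allows the derivations to vanish on all units, so an example of finite rank would seem to need a different construction.

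\begin{Ques}
Does Proposition \ref{prop:kahler}(2) remain true when $2$ is not a unit of $B$?
\end{Ques}

A positive answer would determine the possible commutator ideals of all unit-central rings of stable range one in terms of the commutative ring $R/J(R)$.

\end{document}
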